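\documentclass{llncs}
\usepackage{amsmath, amssymb}
\newcommand{\oc}{\mathit{oc}}
\newcommand{\ov}{\mathit{ov}}
\spnewtheorem{cclaim}{Claim}{\itshape}{\rmfamily}

\title{An Ordered Structure in Minimal Bricks and the Optimal Constant in the Norine--Thomas Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Norine and Thomas conjectured that a positive proportion of the vertices of every minimal brick are cubic. We prove this with the best possible proportion, which is $4/9$. We first order the edges between noncubic vertices according to the sets that prevent their deletion. From this order we deduce that a minimal brick has fewer than four edges per cubic vertex. We also construct infinitely many minimal bricks showing that both bounds are exact up to an additive constant.
\end{abstract}

\section{Introduction}

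Our subject is the degrees of vertices in minimal bricks. The standard reference for the matching theory used here is Lov\'asz and Plummer~\cite{lp}.

A graph is {\em factorizable} if it has a perfect matching, and {\em bicritical} if deleting any two distinct vertices leaves a factorizable graph. A {\em brick} is a $3$-connected bicritical graph. A brick $G$ is {\em minimal} if $G-e$ is not a brick for any edge $e$. A vertex of degree three is {\em cubic}. We write $n$, $m$ and $n_3$ for the numbers of vertices, edges and cubic vertices.

Bricks are the nonbipartite pieces of the tight cut decomposition, and so they govern the perfect matching polytope and the matching lattice~\cite{elp,lovasz}. De Carvalho, Lucchesi and Murty~\cite{clm} proved that every minimal brick has a cubic vertex. Norine and Thomas~\cite{nt} found three, and conjectured that there is a constant $\alpha>0$ such that $n_3\ge\alpha n$ for every minimal brick.

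The best published bound on $n_3$ for all minimal bricks is $n_3\ge4$, due to Lin, Zhang and Lu~\cite{lzl}. Bruhn and Stein~\cite{bs} found $n/9$ vertices of degree at most four. The conjecture has been verified for average degree at least $23/5$ by Feng~\cite{feng}, for solid minimal bricks with $\alpha=2/5$ by He and Lu~\cite{hl}, and for claw-free minimal bricks with $\alpha=4/5$ by Chen and Ma~\cite{cm}. In the other direction, the smallest proportion of cubic vertices among the examples known to Bruhn and Stein was $2/3$. For minimal braces, the bipartite counterparts, Lou~\cite{lou} obtained the proportion $2/5$, and Zhang, Feng and Zhou~\cite{zfz} recently raised it to $1/2$.

Our first contribution is the following bound.

\begin{theorem}\label{thm:main}
Every minimal brick satisfies $m\le 4n_3-1$. Consequently, $n_3\ge(4n+2)/9$.
\end{theorem}

The second contribution shows that neither $4$ nor $4/9$ can be improved. Thus the largest valid constant in the conjecture is $\alpha=4/9$, and the bound $1/2$ for braces does not extend to bricks.

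\begin{theorem}\label{thm:sharp}
For each $k\ge1$ there is a minimal brick with $n=18k+28$, $n_3=(4n+14)/9$ and $m=4n_3-7$.
\end{theorem}

The approach has a parallel in the work of Kita~\cite{kita}. Kotzig's canonical partition~\cite{kotzig} relates two vertices of an elementary graph when their deletion destroys all perfect matchings. Kita's idea is to keep this relation in an arbitrary factorizable graph and to order the factor-components. Each connected piece above a factor-component is then attached to it through a single class.

We work with the graphs $G-e$ and $G-y-y'$ derived from a minimal brick $G$, which need not be elementary. If $y$ and $y'$ are related in $G-e$, then $e$ is by itself a factor-component of $G-y-y'$. We order the edges $e$ arising in this way, together with those needed for $3$-connectivity. The edges above $e$ are confined by a single set of pairwise related vertices, or by a $2$-cut. Because the underlying graph changes with $e$, the theorems of~\cite{kita} do not apply as they stand, and we derive what we need from Tutte's theorem.

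Two ideas come from elsewhere. Comparing extremal sides of two separations is Mader's method for minimally connected graphs~\cite{mader}. Completing a barrier and a component to a clique, as in Lemma~\ref{lem:shift}, is familiar from Lov\'asz's cathedral theorem~\cite{lp}.

\section{Preliminaries}

Graphs are finite and simple. A component is identified with its vertex set, and $\oc(H)$ is the number of odd components of $H$. For a vertex set $A$, we write $N_H(A)$ for the set of vertices outside $A$ with a neighbor in $A$, and $\delta(A)$ for the set of edges leaving $A$. We abbreviate $A\cup\{v\}$ and $A\setminus\{v\}$ to $A+v$ and $A-v$. One set {\em avoids} another if they are disjoint.

The {\em factor-components} of a factorizable graph are the components of the subgraph formed by the edges lying in perfect matchings. A graph is {\em factor-critical} if deleting any one vertex leaves a factorizable graph.

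Tutte's theorem~\cite{tutte} states that $H$ is factorizable if and only if $\oc(H-Z)\le|Z|$ for all $Z\subseteq V(H)$. It has the following standard consequences.

\begin{proposition}\label{prop:tutte}
If $G$ is a brick and $|Z|\ge2$, then $\oc(G-Z)\le|Z|-2$. If $K$ is factor-critical and $Z\neq\emptyset$, then $\oc(K-Z)\le|Z|-1$.
\end{proposition}

\begin{proposition}\label{prop:refine}
Let $\oc(H-S)\ge|S|$, and let $X$ be a component of $H-S$. Then there is a set $S^*\supseteq S$ avoiding $X$ such that $\oc(H-S^*)\ge|S^*|$ and all components of $H-S^*$ other than $X$ are factor-critical.
\end{proposition}
\begin{proof}
Take $S^*\supseteq S$ maximal subject to avoiding $X$ and satisfying the inequality. Suppose that a component $K\ne X$ has a vertex $v$ for which $K-v$ is not factorizable. Then some $Z\subseteq K-v$ has $\oc(K-v-Z)\ge|Z|+1$. If $|K|$ is odd, parity improves this to $|Z|+2$. In either case $Z+v$ can be added to $S^*$, a contradiction. \qed
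\end{proof}

Until the end of Section~\ref{sec:count}, $G$ is a minimal brick with vertex set $V$. Note that $n$ is even, and that $G-v$ and $G-e$ are $2$-connected for each vertex $v$ and edge $e$.

\begin{definition}
A {\em witness} for an edge $e$ is a set $S\subseteq V$ with $|S|\ge2$ such that either $\oc(G-e-S)\ge|S|-1$, or $|S|=2$ and $G-e-S$ is disconnected. It is {\em narrow} if $|S|=2$, and {\em wide} otherwise. It is {\em minimal} if no proper subset is a witness for $e$.
\end{definition}

\begin{proposition}\label{prop:witness}
Every edge $e$ has a witness. Each witness $S$ for $e$ has the following properties.
\begin{enumerate}
\item[(i)] The ends of $e$ lie in distinct components of $G-e-S$, called the {\em end components}. If $S$ is narrow, there is no other component.
\item[(ii)] If $S$ is wide, then $G-e-S$ has exactly $|S|$ odd components, including both end components. Moreover, for any distinct $y,y'\in S$, the edge $e$ lies in every perfect matching of $G-y-y'$.
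\item[(iii)] If $S$ is wide and minimal, each vertex of $S$ has neighbors in at least three odd components of $G-e-S$.
\end{enumerate}
\end{proposition}
\begin{proof}
The graph $G-e$ has a $2$-cut or is not bicritical. In the latter case Tutte's theorem gives a witness.

By parity, $\oc(G-e-S)\ge|S|-1$ implies $\oc(G-e-S)\ge|S|$. Adding an edge lowers the number of odd components by at most two, and only when it joins two of them. Hence Proposition~\ref{prop:tutte} and $3$-connectivity give (i) and the first part of (ii). The set $S-y-y'$ shows that $G-e-y-y'$ is not factorizable, which completes (ii).

If $s\in S$ violated (iii), then $S-s$ would be a witness. \qed
\end{proof}

Thus the vertices of a wide witness are pairwise related in $G-e$ in the sense of Kotzig. Deleting two of them from $G$ makes $e$ a factor-component.

\section{A Partially Ordered Structure among Heavy Edges}

An edge is {\em heavy} if neither end is cubic. Fix a linear order $\prec$ on the subsets of $V$ such that $|A|<|B|$ implies $A\prec B$.

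\begin{definition}
For a heavy edge $e$, let $X_e$ be the $\prec$-largest set that is a component of $G-e-S$ for some witness $S$ for $e$. Let $S_e$ be a minimal witness for which $X_e$ is a component, and put $J_e:=V\setminus(S_e\cup X_e)$. The ends of $e$ in $J_e$ {\em own} $e$. We call $e$ {\em one-sided} if it has one owner, and {\em two-sided} if it has two.
\end{definition}

Such an $S_e$ exists, since shrinking a witness can only enlarge components. If $S_e$ is narrow, then $e$ is one-sided.

The following notation is used through the proof of Theorem~\ref{thm:narrow}. Let $e$ and $f$ be distinct heavy edges such that $f$ has an end $u\in J_e$. Put
\[
S:=S_e,\quad X:=X_e,\quad J:=J_e,\quad T:=S_f,\quad I:=S\cap T,\quad \sigma:=|I|,
\]
and $G':=G-e-f$. Note that $f$ has no end in $X$.

The components of $G-e-S$ are {\em $e$-components}, and those of $G-f-T$ are {\em $f$-components}. Let $\ell$ be the number of $f$-components meeting $S$. At most one $f$-component contains an end of $e$, and exactly one $e$-component contains an end of $f$. For an $e$-component $K$ and an $f$-component $L$ we have
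\begin{equation}\label{eq:cell}
N_{G'}(K\cap L)\subseteq (K\cap T)\cup(L\cap S)\cup I.
\end{equation}

For each odd $f$-component $L$ avoiding $S$, fix one odd component of $G'[L]$ and call it an {\em $f$-core}. It lies in an $e$-component. Let $j_K$ be the number of $f$-cores in $K$, and let $\eta_K$ be the number of these that contain an end of $e$. Then $\sum_K\eta_K\le1$.

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item[(i)] Each nonempty subset of an $e$-component has at least two neighbors in $G'$.
\item[(ii)] Let $j_K\ge1$, and suppose that $K=X$ or that $(K\cap T)\cup I$ is not a witness for $f$. Then $j_K\le|K\cap T|+\sigma-2+\eta_K$.
\item[(iii)] If $T$ meets $X$, then $\ell\ge2$ or $\sigma+\ell\ge3$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Suppose that such a set $A$ has $N_{G'}(A)\subseteq\{z\}$, where we take $z\in S$ if there is no neighbor. The set $B:=V\setminus(A+z)$ meets $S$, so it is nonempty. As $G-z$ is $2$-connected, both $e$ and $f$ join $A$ to $B$. In particular $A\subseteq J$ and $z\notin X$.

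Let $a$ and $a'$ be the ends of $e$ and $f$ in $A$. If $a=a'$, then $3$-connectivity gives $A=\{a\}$, so $a$ is cubic, which is false. Otherwise $\{a',z\}$ is a witness for $e$, with components $A-a'$ and $B$. Since $B\supsetneq X$, this contradicts the choice of $X$.

(ii) Put $Z:=(K\cap T)\cup I$. By (i), $|Z|\ge2$. The $j_K-\eta_K$ cores in $K$ without an end of $e$ are odd components of $G-f-Z$. If $K=X$, they are also components of $G-Z$. In both cases there are at most $|Z|-2$ of them.

(iii) Suppose that $\ell\le1$ and $\sigma+\ell\le2$. Some end component of $f$ avoids $S$, so its end of $f$ lies in $J$. Hence (i) and \eqref{eq:cell} give $|T\setminus X|\ge2$, and $T$ is wide.

At least $|T|-\ell-1$ odd $f$-components avoid both $S$ and the ends of $e$. Each lies in $X$ or in $J$. By (ii), the number in $X$ is at most $\max\{0,|X\cap T|+\sigma-2\}$, which is at most $|X\cap T|-\ell$. So at least $|T\setminus X|-1$ of them lie in $J$. These have no neighbor in $X$. Thus $T\setminus X$ is a witness for $f$, contrary to the minimality of $T$. \qed
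\end{proof}

The next lemma handles the case where $e$ and $f$ are factor-components of one graph $G-y-y'$.

\begin{lemma}\label{lem:shift}
Suppose that $S$ and $T$ are wide, that $\sigma\ge2$, and that $e$ is one-sided. Then $f$ has a witness avoiding $X$.
\end{lemma}
\begin{proof}
Let $y,y'\in I$ be distinct, and write $e=ax$ with $x\in X$. Obtain $G^+$ from $G$ by making $X\cup S$ a clique.

The graph $G^+-S$ has $|S|-2$ odd components, and none of them meets $X$. So every perfect matching $M$ of $G^+-y-y'$ matches $S-y-y'$ into these components. It follows that $M$ contains $e$ and matches $X-x$ within itself. This applies in particular to a perfect matching $M_0$ of $G-y-y'$.

Replacing the edges of $M$ inside $X-x$ by those of $M_0$ gives a perfect matching of $G-y-y'$. That matching contains $f$ by Proposition~\ref{prop:witness}(ii), so $f\in M$. Therefore $G^+-f-y-y'$ is not factorizable. By Tutte's theorem and parity, some $T^+\ni y,y'$ satisfies $\oc(G^+-f-T^+)\ge|T^+|$.

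Put $T':=T^+\setminus X$. At most one component of $G^+-f-T^+$ meets the clique $X\cup S$. Every other component lies in $J$. It is therefore a component of $G-f-T'$, unless it contains $a$ and $x\in T^+$. If $x\notin T^+$, we obtain at least $|T^+|-1$ odd components of $G-f-T'$. If $x\in T^+$, we obtain at least $|T^+|-2$. Both numbers are at least $|T'|-1$, and $y,y'\in T'$. So $T'$ is a witness for $f$. \qed
\end{proof}

\begin{theorem}\label{thm:order}
Let $e$ and $f$ be distinct heavy edges such that $f$ has an end in $J_e$. If $e$ is one-sided, or $e$ and $f$ have a common end, then $X_e\preceq X_f$. Equality is possible only if $f$ is two-sided.
\end{theorem}
\begin{proof}
The last statement holds because $f$ has no end in $X$. Suppose that $X_f\prec X$. Since $X$ is connected in $G-f$,
\begin{equation}\label{eq:none}
\text{no witness for $f$ avoids $X$.}
\end{equation}
In particular $T$ meets $X$.

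\begin{cclaim}
$\sigma\le1$ and $\ell\ge2$.
\end{cclaim}
\begin{proof}
Suppose that $\sigma\ge2$. Then $T$ is wide. So is $S$, since otherwise $\sigma=2$ and $\ell=0$, contrary to Lemma~\ref{lem:basic}(iii). By Proposition~\ref{prop:witness}(ii), $e$ and $f$ lie in a common matching, so they have no common end. Hence $e$ is one-sided, and Lemma~\ref{lem:shift} contradicts \eqref{eq:none}.

Thus $\sigma\le1$, and Lemma~\ref{lem:basic}(iii) gives $\ell\ge2$. \qed
\end{proof}

Call an $e$-component $K$ {\em special} if $\eta_K=1$. Call an $f$-component {\em special} if it meets $S$ and contains an end of $e$. There is at most one special component of the two kinds together.

\begin{cclaim}\label{claim:single}
We have $\sigma=0$. Each nonspecial $e$-component contains at most one vertex of $T$, and each nonspecial $f$-component contains at most one vertex of $S$.
\end{cclaim}
\begin{proof}
Let $\mathcal K$ be the set of $e$-components meeting $T$, and $\mathcal L$ the set of $f$-components meeting $S$. For each odd $e$-component $K$ avoiding $T$, fix an odd component of $G'[K]$ and call it an {\em $e$-core}. Let $i_L$ be the number of $e$-cores in the $f$-component $L$.

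By Lemma~\ref{lem:basic}(i) and $\sigma\le1$, each $f$-core lies in a member of $\mathcal K$, and each $e$-core lies in a member of $\mathcal L$. We have
\[
|T|\le|\mathcal L|+\sum_{K\in\mathcal K}j_K,\qquad
|S|\le|\mathcal K|+\sum_{L\in\mathcal L}i_L .
\]
For a wide witness, this follows by counting its odd components. If $T$ is narrow, the first inequality follows from $\ell\ge2$. If $S$ is narrow, then $\sigma=0$ and each $f$-component has at most one vertex of $S$. Lemma~\ref{lem:basic}(i) and \eqref{eq:cell} then show that $J$ meets $T$, so $|\mathcal K|=2$.

Adding the two inequalities gives
\begin{equation}\label{eq:sum}
\sum_{K\in\mathcal K}\bigl(|K\cap T|-j_K-1\bigr)+\sum_{L\in\mathcal L}\bigl(|L\cap S|-i_L-1\bigr)\le-2\sigma .
\end{equation}

A term whose component contains no core is nonnegative. We show that each other term is at least $1-\sigma$ for a nonspecial component, and at least $-\sigma$ for a special one. For $K\in\mathcal K$ this is Lemma~\ref{lem:basic}(ii), which applies by \eqref{eq:none}.

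For $L\in\mathcal L$ with $i_L\ge1$, put $Z:=(L\cap S)\cup I$. Then $|Z|\ge2$ by Lemma~\ref{lem:basic}(i).
\begin{itemize}
\item If $L$ is nonspecial, the $e$-cores in $L$ are odd components of $G-f-Z$. So $i_L\le|Z|-2$ by \eqref{eq:none}.
\item If $L$ is special, all but at most one of these cores contain no end of $f$, and those are odd components of $G-e-Z$. Since $\ell\ge2$, the set $Z$ is a proper subset of the minimal witness $S$. So $i_L-1\le|Z|-2$.
\end{itemize}

The left side of \eqref{eq:sum} is therefore at least $-\sigma$. Hence $\sigma=0$, and every term is zero. A nonspecial member of $\mathcal K$ or $\mathcal L$ then contains no core, and the claim follows. \qed
\end{proof}

\begin{cclaim}\label{claim:inside}
If $X$ is nonspecial, then it meets no nonspecial $f$-component.
\end{cclaim}
\begin{proof}
Suppose that $X$ meets a nonspecial $f$-component $L$. By Lemma~\ref{lem:basic}(i), \eqref{eq:cell} and Claim~\ref{claim:single}, the set $X\cap L$ has exactly two neighbors in $G'$, one in $X$ and one in $L\cap S$. As $L$ meets $S$ and is nonspecial, it contains no end of $e$. So these are the only neighbors of $X\cap L$ in $G$. They separate it from $u$, a contradiction. \qed
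\end{proof}

Let $K$ and $L$ be the $e$-component and the $f$-component containing $u$. Suppose first that $|K\cap T|\ge2$. Then $K$ is the special component. By Claims~\ref{claim:single} and~\ref{claim:inside}, $X$ is a single vertex of $T$. Thus $X\prec K$, which is false.

Hence $|K\cap T|\le1$, and $L$ meets $S$ by Lemma~\ref{lem:basic}(i) and \eqref{eq:cell}. If $L$ is nonspecial, then $K\cap L$ has exactly two neighbors in $G-f$. They lie outside $X$ and separate the ends of $f$, contrary to \eqref{eq:none}.

So $L$ is the special component. By Claims~\ref{claim:single} and~\ref{claim:inside}, $L$ contains all but one vertex of $X$. It also contains $u$ and a vertex of $S$. Thus $X\prec L\preceq X_f$, a contradiction. \qed
\end{proof}

For one-sided edges, write $e\triangleleft f$ if $f$ has an end in $J_e$. By Theorem~\ref{thm:order}, the transitive closure of $\triangleleft$ is a partial order, and sorting by the sets $X_e$ extends it.

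\begin{corollary}\label{cor:own}
Each vertex owns at most one edge.
\end{corollary}
\begin{proof}
Suppose that a vertex owns distinct edges $e$ and $f$. Applying Theorem~\ref{thm:order} in both directions shows that $X_e=X_f$ and that both edges are two-sided. So $S_e$ and $S_f$ are wide, and both contain $N_G(X_e)$, which has at least two vertices. By Proposition~\ref{prop:witness}(ii), $e$ and $f$ lie in a common matching, a contradiction. \qed
\end{proof}

For narrow witnesses the order becomes containment.

\begin{theorem}\label{thm:narrow}
Let $S_e$ be narrow and let $a$ own $e$. If a heavy edge $f\ne e$ has an end in $J_e$, then $J_f\subseteq J_e-a$.
\end{theorem}
\begin{proof}
Here the $e$-components are $J$ and $X$, and $J\prec X\preceq X_f$ by Theorem~\ref{thm:order}.

Suppose first that $T$ avoids $X$. Every vertex of $S+a$ has a neighbor in $X$ in $G-f$. So one $f$-component contains $X\cup((S+a)\setminus T)$, and all others lie in $J-a$. The former must be $X_f$, and the theorem follows.

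Now suppose that $T$ meets $X$. By Lemma~\ref{lem:basic}(iii), the two vertices $s_1,s_2$ of $S$ lie in distinct $f$-components $L_1,L_2$. By Lemma~\ref{lem:basic}(i) and \eqref{eq:cell}, $T$ also meets $J$.

\smallskip\noindent{\em Case 1: $T$ is wide.}
Then $j_J+j_X\ge|T|-2\ge1$. Lemma~\ref{lem:basic}(ii) applies to both $e$-components, because $T$ is minimal. It forces all $f$-cores into one $e$-component $D$, with $\eta_D=1$ and $j_D=|D\cap T|-1$. It also forces the other $e$-component to contain exactly one vertex of $T$. As $\eta_D=1$, neither $L_1$ nor $L_2$ contains an end of $e$.

If $D=J$, each set $X\cap L_i$ has at most two neighbors in $G$ and is therefore empty. By Lemma~\ref{lem:basic}(i), $X$ meets no other $f$-component. So $|X|=1<|J|$, which is false.

If $D=X$, the cores show that $X\cap T$ is a witness for $e$. One of its components contains $J\cup L_1\cup L_2$. By Lemma~\ref{lem:basic}(i), the $f$-components other than $L_1$ and $L_2$ are proper subsets of $X$. Hence $X_f$ is $L_1$ or $L_2$. We have found a component for $e$ larger than $X_f\succeq X$, a contradiction.

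\smallskip\noindent{\em Case 2: $T=\{t,t'\}$ with $t\in X$ and $t'\in J$.}
We may assume that $X_f=L_1$. If $X\cap L_2\neq\emptyset$, then $\{t,s_2\}$ is a witness for $e$ with a component containing $L_1+t'$. This contradicts $X\preceq X_f$.

So $X-t\subseteq L_1$. This set is nonempty, since $|X|\ge|J|\ge2$. Its only possible neighbors in $G-e$ are $t$ and $s_1$, so it contains an end of $e$. Hence $L_2$ contains no end of $e$.

If $J\cap L_2\ne\emptyset$, then $\{t',s_2\}$ is a witness for $f$ with a component containing $L_1+t$, contrary to $X_f=L_1$. Therefore $L_2=\{s_2\}$. Then $s_2$ is a cubic end of $f$, a contradiction. \qed
\end{proof}

\section{Rungs and Balls}

A vertex $p$ is {\em regular} if it owns a one-sided edge. We denote that edge by $e_p$, call its other end the {\em head} of $p$, and write $S_p$, $X_p$, $J_p$ for its three sets. A noncubic vertex that is not regular is {\em terminal}. A cubic vertex is {\em free} if it has no cubic neighbor.

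\begin{definition}
A free vertex $w$ is a {\em rung} if $N_G(w)=S_p+p$ for some regular vertex $p$ with $S_p$ narrow. Its {\em ball} is $B:=J_p-p$, and the {\em frontier} of $B$ is $Z:=N_G(w)$.
\end{definition}

The components of $G-Z$ are $X_p$ and the components of $B$. Since $X_p$ is the largest of them, the ball depends only on $w$. Each of these components is adjacent to all three vertices of $Z$. By Proposition~\ref{prop:tutte}, $\{w\}$ is the only odd one.

For $z\notin A$, let $\pi_z(A)$ denote the number of neighbors of $z$ in $A$.

\begin{lemma}\label{lem:ball}
Let $w,p,B,Z$ be as in the definition.
\begin{enumerate}
\item[(i)] If a heavy edge $f$ has an end in $B$, then $J_f\subseteq B$. In particular all owners of $f$ lie in $B$.
\item[(ii)] We have $\pi_p(B)\ge3$, and $\pi_z(B)\ge2$ for all $z\in Z$. Moreover, $|B|$ is odd and $|X_p|\ge|B|+1\ge4$.
\item[(iii)] The ball of any rung in $B-w$ is contained in $B-w$. If neither of two balls contains the rung of the other, they are disjoint and nonadjacent.
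\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) is Theorem~\ref{thm:narrow}.

By the same theorem, an edge from $p$ to $S_p$ would be a heavy edge without an owner. So all neighbors of $p$ except its head lie in $B$. Hence $B-w$ is a nonempty union of even components of $G-Z$, and (ii) follows.

For (iii), let $w'\neq w$ be a rung with ball $B'$ and frontier $Z'$. Then $Z'\ne Z$ by Proposition~\ref{prop:tutte}.

Suppose that $w'\in B$, so that $Z'\subseteq(B-w)\cup Z$. The set $X_p\cup(Z\setminus Z')+w$ is connected, avoids $Z'$, and has more than $n/2$ vertices. It therefore lies in the largest component of $G-Z'$, and $B'\subseteq B-w$.

Suppose instead that $w'\notin B$ and $w\notin B'$. Then $Z'$ avoids $B$ and $Z$ avoids $B'$. If a component of $B$ met $B'$, it would lie in $B'$, giving $Z\subseteq Z'$. So the balls are disjoint, and hence also nonadjacent. \qed
\end{proof}

\begin{lemma}\label{lem:uncut}
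If a heavy edge $f$ has no end in a ball $B$, then $S_f$ avoids $B$.
\end{lemma}
\begin{proof}
Let $w$ and $Z$ be the rung and the frontier of $B$. Put $O:=V\setminus(B\cup Z)$, $T:=S_f$, $T':=T\setminus B$ and $t:=|T\cap B|$. Suppose that $t\ge1$.

Components in this proof are those of $G-f-T$. Each one meets $Z$, lies in $B$, or lies in $O$. Those in $O$ are also components of $G-f-T'$. Let $j$ be the number of odd components in $B$. By Proposition~\ref{prop:tutte}, $j\le\max\{0,t+|T\cap Z|-2\}$.

If $Z\subseteq T$, then $T$ is wide and $j\le t+1$. The odd components in $O$, together with $\{w\}$, give $\oc(G-f-T')\ge|T'|$. This contradicts the minimality of $T$.

Suppose that exactly one component meets $Z$. Then $j\le t$. An end component of $f$ lies in $O$, so $|T'|\ge2$ and $T$ is wide. At least $|T|-1-j\ge|T'|-1$ odd components lie in $O$, again contradicting minimality.

So at least two components meet $Z$. Then $T$ meets every component of $G[B]$. In particular $w\in T$ and $t\ge2$.

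Suppose that $T=\{w,y\}$. Some component $L$ contains exactly one vertex $z$ of $Z$. The set $L\cap B$ has at most two neighbors in $G$, and $L\cap O$ has at most one in $G-f$. Both are therefore empty. So $z$ is a cubic end of $f$, which is false.

Hence $T$ is wide. By Proposition~\ref{prop:witness}(iii) applied to $w$, the vertices of $Z$ lie in three distinct components. If $t=2$, each component meets $B$ in a set with at most two neighbors. Then $B\subseteq T$, although $|B|\ge3$.

Thus $t\ge3$. The components in $B$ have all their neighbors in $(T\cap B)-w$, so $j\le t-3$. At least $|T|-3-j\ge|T'|$ odd components lie in $O$, and minimality gives $|T'|\le1$. If $|T'|=1$, a component in $O$ has at most one neighbor in $G-f$. If $T'=\emptyset$, the same is true of $L\cap O$ for any component $L$ meeting $O$. Both contradict the $2$-connectivity of $G-f$. \qed
\end{proof}

\section{Correlations between the Order and Cubic Vertices}\label{sec:count}

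The {\em reserve} $b(v)$ of a noncubic vertex $v$ is $0$ if $v$ is regular, $2$ if it owns a two-sided edge, and $4$ if it owns no edge. Define the {\em charge} of a vertex by
\[
\chi(v):=\begin{cases}
4-\deg v-b(v) & \text{if $v$ is noncubic},\\
2i-5 & \text{if $v$ is cubic and has $i$ noncubic neighbors}.
\end{cases}
\]
We extend $b$ and $\chi$ additively to sets. Free vertices have charge $1$, and the other cubic vertices have negative charge.

\begin{lemma}\label{lem:charge}
We have $\chi(V)=2m-8n_3$, and $\chi(A)\equiv|\delta(A)|\pmod2$ for every $A\subseteq V$.
\end{lemma}
\begin{proof}
Give each noncubic vertex its degree, and each cubic vertex $-5$. The total is $2m-8n_3$. Move two units from each noncubic vertex to each of its cubic neighbors. Also move two units along each one-sided edge, toward its owner. By Corollary~\ref{cor:own}, the result is $\chi$.

The congruence follows from $\chi(v)\equiv\deg v\pmod 2$. \qed
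\end{proof}

A {\em domain} is a pair $(Y,Z)$ that is either $(V,\emptyset)$, or $(B-w,Z)$ for a ball $B$ with rung $w$ and frontier $Z$. Given a domain, let $\mathcal B$ be the family of maximal balls among those whose rungs lie in $Y$. Put $Y^\circ:=Y\setminus\bigcup\mathcal B$.

By Lemma~\ref{lem:ball}, the members of $\mathcal B$ are disjoint subsets of $Y$ with frontiers in $Y^\circ\cup Z$. There is no rung in $Y^\circ$. For every regular $p\in Y^\circ$, the set $J_p$ avoids $Z$. Finally, if one end of a two-sided edge lies in $Y^\circ$, so does the other.

\begin{lemma}\label{lem:reserve}
The number of free vertices in $Y^\circ$ is at most the total reserve of the terminal vertices in $Y^\circ$. The inequality is strict if $Y^\circ$ contains a terminal vertex.
\end{lemma}
\begin{proof}
List the regular vertices of $Y^\circ$ in decreasing order of their sets $X_p$, breaking ties arbitrarily. Each such $p$ defines one {\em step} and a set $D_p$ with $p\in D_p\subseteq J_p$, as follows.

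If $S_p$ is narrow, put $D_p:=J_p$. If $S_p$ is wide, apply Proposition~\ref{prop:refine} to $G-e_p$, $S_p$ and $X_p$. This gives a wide witness $S_p^*$, and we put $D_p:=J_p\setminus S_p^*$.

A noncubic vertex of $Y^\circ$ is {\em absorbed} at the first step whose set contains it. One additional final step absorbs all remaining terminal vertices. By Theorem~\ref{thm:order}, each regular vertex is absorbed at its own step.

The neighbors of a free vertex of $Y^\circ$ lie in $Y^\circ\cup Z$. They cannot all lie in $Z$, by Proposition~\ref{prop:tutte} and the presence of the rung on $Z$. Assign each free vertex of $Y^\circ$ to the first step that absorbs one of its neighbors.

Fix a step. Let $A$ be the set of terminal vertices it absorbs, and $F$ the set of free vertices assigned to it. At the step of $p$, every vertex of $F$ has a neighbor in $D_p$, and all its neighbors in $D_p$ belong to $A+p$.

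\begin{cclaim}\label{claim:narrowstep}
At a narrow step or the final step, $|F|\le|A|+1$. If $A=\emptyset$, then $F=\emptyset$.
\end{cclaim}
\begin{proof}
At the final step, all neighbors of $F$ lie in $A\cup Z$. Proposition~\ref{prop:tutte} gives the bound, and $F=\emptyset$ if $A=\emptyset$ by the assignment rule.

At the narrow step of $p$ we have $F\subseteq J_p\cup S_p$. The neighbors of $F\cap J_p$ lie in $(A+p)\cup(S_p\setminus F)$. If $F\cap J_p\ne\emptyset$, Proposition~\ref{prop:tutte} gives $|F|\le|A|+1$. Otherwise $|F|\le2$. This proves the claim when $A\neq\emptyset$.

Let $A=\emptyset$. A vertex of $F\cap J_p$ would be a rung, which is impossible in $Y^\circ$. A vertex of $F\cap S_p$ would have $p$ as its only neighbor in $J_p$. Then $J_p-p$ would have at most two neighbors and be empty, so $p$ would be cubic. \qed
\end{proof}

\begin{cclaim}\label{claim:widestep}
At a wide step, $|F|<b(A)$ if $A\neq\emptyset$, and $F=\emptyset$ if $A=\emptyset$.
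\end{cclaim}
\begin{proof}
Put $S^*:=S_p^*$. The set $D_p$ consists of $|S^*|-1$ factor-critical components. Call the $|S^*|-2$ of them not containing $p$ {\em plain}, and let $h$ be the number of plain components meeting $A$.

Deleting $A+p$ isolates the vertices of $F\cap D_p$ within their components. So Proposition~\ref{prop:tutte} gives
\[
|F\cap D_p|\le|A|-h .
\]

If $|F\cap S^*|\le h$, then $|F|\le|A|$, and the claim holds because $b(A)\ge2|A|$. This is the case whenever $h<|S^*|-2$. Indeed, the other $|S^*|-2-h$ plain components are then odd components of $G-(S^*\setminus F)$, and Proposition~\ref{prop:tutte} applies.

We may therefore assume that $h=|S^*|-2\ge1$ and $|S^*\setminus F|\le1$. Then $|F|\le|A|+2$, which suffices if $|A|\ge3$. Let $|A|\le2$, and let $K$ be a plain component. All neighbors of $K\setminus A$ lie in $(K\cap A)\cup(S^*\setminus F)$.

Suppose that $K\cap A=\{v\}$. Then $K=\{v\}$ by $3$-connectivity. As $v$ is noncubic, $|S^*|\ge4$. Hence $h=|A|=2$ and $|F|\le|F\cap S^*|\le4$. If $|F|=4$, then $v$ has only cubic neighbors, so $b(v)=4$. In either case $|F|<b(A)$.

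Suppose that $|K\cap A|=2$. Then $h=1$ and $|S^*|=3$. As $|K|$ is odd, $K\setminus A$ is nonempty and has at least three neighbors. So $|F\cap S^*|=2$, and $|F|\le3<b(A)$. \qed
\end{proof}

The two claims give $|F|\le b(A)$ at every step. When $A\ne\emptyset$, equality requires a narrow or final step in which $A$ is a single owner of a two-sided edge.

This cannot happen at the first step with $A\ne\emptyset$. If that step is final, it absorbs both ends of the edge. If it is the narrow step of $p$, both ends lie in $J_p$ by Theorem~\ref{thm:narrow}, so again both are absorbed there. \qed
\end{proof}

It remains to pay for the rungs. For $z\notin A$, define the {\em overflow} $\ov_z(A):=\max\{0,\pi_z(A)-3\}$, and put
\[
\varphi(A):=\chi(A)-\sum_{z\notin A}\ov_z(A).
\]

\begin{theorem}\label{thm:domain}
Every domain $(Y,Z)$ satisfies $\varphi(Y)\le0$. If $\pi_z(Y)\le2$ for all $z\in Z$, then $\varphi(Y)<0$.
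\end{theorem}
\begin{proof}
We use induction on $|Y|$.

\begin{cclaim}\label{claim:balls}
Each $B\in\mathcal B$ satisfies $\varphi(B)\le0$. If equality holds, two frontier vertices have at least three neighbors in $B$, and the third has exactly two.
\end{cclaim}
\begin{proof}
Let $w$ be the rung of $B$, and let $i$ frontier vertices have at least three neighbors in $B-w$. Then $\varphi(B)=\varphi(B-w)+1-i$. This is nonpositive by induction, whether $i=0$ or $i\ge1$.

By Lemma~\ref{lem:charge}, $\varphi(B)$ has the parity of the sum of $\min\{3,\pi_z(B)\}$ over the frontier. By Lemma~\ref{lem:ball}(ii), each summand is $2$ or $3$, and at least one is $3$. An even sum therefore has summands $3,3,2$. \qed
\end{proof}

For $v\in Y^\circ\cup Z$, put $o(v):=\sum_{B\in\mathcal B}\ov_v(B)$. Then
\begin{equation}\label{eq:phi}
\varphi(Y)=\sum_{B\in\mathcal B}\varphi(B)+\sum_{v\in Y^\circ}\bigl(\chi(v)+o(v)\bigr)+\sum_{z\in Z}\bigl(o(z)-\ov_z(Y)\bigr).
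\end{equation}
The first sum is nonpositive by Claim~\ref{claim:balls}. The last is nonpositive because overflow is superadditive on disjoint sets. Cubic vertices have $o(v)=0$.

Each noncubic $v\in Y^\circ$ satisfies
\begin{equation}\label{eq:excess}
o(v)\le\deg v-4 .
\end{equation}
This is clear if $v$ is adjacent to no member of $\mathcal B$. If it is adjacent to exactly one, it also has a neighbor outside that ball. If it is adjacent to two or more, use $\ov_v(B)\le\pi_v(B)-2$ for each of them. In this last case \eqref{eq:excess} is strict for regular $v$, since $e_v$ enters no member of $\mathcal B$ by Lemma~\ref{lem:ball}(i).

Thus $\chi(v)+o(v)\le-b(v)$ for noncubic $v\in Y^\circ$. By Lemma~\ref{lem:reserve}, the middle sum of \eqref{eq:phi} is nonpositive too. Hence $\varphi(Y)\le0$.

Now suppose that $\varphi(Y)=0$ and that $\pi_z(Y)\le2$ for all $z\in Z$. By Lemma~\ref{lem:reserve}, $Y^\circ$ has no terminal vertex and hence no free vertex. It has no other cubic vertex either, as these have negative charge. So all vertices of $Y^\circ$ are regular. Equality holds in \eqref{eq:excess} for each of them, and in Claim~\ref{claim:balls} for each $B\in\mathcal B$. In particular, a vertex of $Y^\circ$ is adjacent to at most one member of $\mathcal B$.

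Call $v\in Y^\circ$ a {\em leaf} if it has at least three neighbors in a member of $\mathcal B$. Call the other vertices of $Y^\circ\cup Z$ {\em stems}. Equality in \eqref{eq:excess} has two consequences.
\begin{itemize}
\item The only edge at a leaf $v$ that does not enter its ball is $e_v$. Thus the head of a leaf is a stem.
\item A stem $v\in Y^\circ$ has degree four, and zero or two of its edges enter a member of $\mathcal B$. Its remaining edges other than $e_v$ are owned by their other ends. These ends lie in $Y^\circ$ by Lemma~\ref{lem:ball}(i).
\end{itemize}

By Claim~\ref{claim:balls} and the assumption on $Z$, each $B\in\mathcal B$ has exactly two leaves in its frontier. Call the union of $B$ and these leaves a {\em blob}. Blobs are connected, odd and pairwise disjoint.

The neighbors of a blob are the third frontier vertex and the heads of its two leaves. These are stems. They are distinct by $3$-connectivity, since at least five vertices lie outside the blob by Lemma~\ref{lem:ball}(ii). By Proposition~\ref{prop:tutte}, no two blobs have the same neighborhood, and no blob has neighborhood $Z$.

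It follows that $Y^\circ$ contains a stem, since otherwise $Y$ would be a nonempty union of blobs with neighbors in $Z$. Choose a stem $p\in Y^\circ$ with $X_p$ largest. By Theorem~\ref{thm:order}, and because $J_p$ avoids $Z$, no other stem lies in $J_p$. By the same theorem, every vertex with head $p$ in $Y^\circ$ is a leaf.

So $p$ is the head either of three leaves, or of one leaf while having two neighbors in a ball. By Lemma~\ref{lem:uncut}, $S_p$ avoids every member of $\mathcal B$.

\begin{cclaim}
$S_p$ is narrow.
\end{cclaim}
\begin{proof}
Suppose that $S_p$ is wide. A ball of $\mathcal B$ meets at most one odd component of $G-e_p-S_p$. Indeed, if its frontier is contained in $S_p$, only its rung forms an odd component. Otherwise the whole ball lies in one component. So a leaf has neighbors in at most two odd components, and $S_p$ contains no leaf by Proposition~\ref{prop:witness}(iii).

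A blob adjacent to $p$ therefore lies in the end component containing $p$. Its other two neighbors are stems, so they lie in $S_p$. This blob and the other $|S_p|-1$ odd components of $G-e_p-S_p$ are odd components of $G-(S_p+p)$. This contradicts Proposition~\ref{prop:tutte}. \qed
\end{proof}

Finally we find three paths from $p$, through blobs, to three distinct stems other than $p$.

If $p$ is the head of three leaves, these lie in three distinct blobs. The neighborhoods of these blobs, with $p$ removed, are three distinct $2$-sets. They have distinct representatives, and we take one path through each blob.

Otherwise $p$ is adjacent to the ball of one blob and to a leaf of another. Take two paths through the first blob, to its two other neighbors. Take one path through the second blob, to a neighbor not adjacent to the first.

These paths avoid $e_p$, and they can be chosen to share only $p$ and vertices of balls in $\mathcal B$. Each ends outside $J_p$, so each meets $S_p$. As $S_p$ avoids $p$ and these balls, $|S_p|\ge3$. This contradiction proves the theorem. \qed
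\end{proof}

\begin{proof}[of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:domain} to $(V,\emptyset)$. With Lemma~\ref{lem:charge} it gives $2m-8n_3<0$, that is, $m\le4n_3-1$. Since $2m\ge3n_3+4(n-n_3)$, we obtain $9n_3\ge4n+2$. \qed
\end{proof}

\section{Extremal Examples}

A {\em patch} on an ordered triple $(p,q,r)$ consists of four new vertices $u,c_1,c_2,c_3$ and the edges
\[
up,\ uc_1,\ uc_2,\ uc_3,\ c_1c_2,\ c_1q,\ c_2r,\ c_3q,\ c_3r .
\]
Let $C$ be the tree with edges $cp,cq,cr,qq',rr'$. Obtain $H$ from $C$ by adding a patch $P$ on $(p,q,r)$ and a patch $P'$ on $(p,q',r')$. The vertices $p,q',r'$ are the {\em ports} of $H$, with labels $1,2,3$. The graph $H$ has $14$ vertices, and it is symmetric under exchanging $q,q'$ with $r,r'$.

\begin{lemma}\label{lem:H}
$H$ is factorizable and bicritical.
\end{lemma}
\begin{proof}
Say that a subset $D$ of a patch {\em absorbs} a subset $A$ of its triple if $D\cup A$ has a perfect matching. By inspection:
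\begin{itemize}
\item $P$ absorbs $\emptyset$ and each $2$-subset of $\{p,q,r\}$;
\item $P$ minus any one vertex absorbs $\{q\}$, and also $\{r\}$;
\item $P$ minus any two vertices absorbs $\emptyset$ or $\{q,r\}$.
\end{itemize}
The corresponding statements hold for $P'$. An intact patch thus acts as a triangle of {\em virtual} edges on its triple. As $C$ has the perfect matching $\{cp,qq',rr'\}$, the graph $H$ is factorizable.

Now delete two vertices $y,y'$.

If both lie in one patch, use either $\{cp,qq',rr'\}$, or $cp$ and a virtual edge of the other patch. If $y\in P$ and $y'\in P'$, absorb $q$ and $q'$, and use $cp$ and $rr'$.

If $y\in P$ and $y'\in C$, we may assume that $y'\ne q$. Absorb $q$. The other vertices of $C$ form the $5$-cycle $pcrr'q'$, using virtual edges of $P'$. Deleting $y'$ from this cycle leaves a factorizable path.

If $y\in P'$ and $y'\in C$, we may assume that $y'\notin\{r,q'\}$. Absorb $q'$. With the virtual edges of $P$, the set $\{p,q,r,c\}$ is a clique. Use $rr'$ if $y'\neq r'$, and finish within this clique.

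If $y,y'\in C$, all virtual edges are available. The vertices $q'$ and $r'$ are adjacent, and each has two neighbors in the clique $\{p,q,r,c\}$. Match whichever of them remain to each other or into the clique, and finish within the clique. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:sharp}]
Take a tree with $k$ nodes of degree three and $k+2$ leaves. Replace each leaf by a copy of $H$. Replace each other node by a claw $K_{1,3}$, whose three leaves are ports labelled $1,2,3$. For each tree edge, join the equally labelled ports of its two parts. Call the result $G$.

Each copy of $H$ has seven vertices of degree three in $G$ and seven of degree four. Each claw has one of degree three and three of degree four. Hence
\[
n=18k+28,\qquad n_3=8k+14=\frac{4n+14}{9},\qquad m=32k+49=4n_3-7 .
\]

\begin{cclaim}
$G$ is bicritical.
\end{cclaim}
\begin{proof}
A {\em branch} is the union of the parts on one side of a tree edge. Its ports are those of the part at that edge. We show by induction that each branch $D$ has two properties:
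\begin{enumerate}
\item[(a)] $D$ is factorizable, and so is $D$ minus any two of its ports;
\item[(b)] for each $y\in D$, there are at least two ports $z\ne y$ for which $D-y-z$ is factorizable.
\end{enumerate}
For a copy of $H$ this is Lemma~\ref{lem:H}. Otherwise $D$ consists of a claw and two smaller branches. By (a) for these branches, any two ports of the claw can be matched into one of them. The center can be matched to any port. This gives (a), and also (b) when $y$ lies in the claw.

If $y$ lies in a smaller branch, then by (b) there are two labels $i$ for which port $i$ of the claw can be matched into that branch minus $y$. Either of the other two ports may then serve as $z$, with the center matched to the third. This proves (b).

Now delete two vertices of $G$. If they lie in different parts, take a tree edge separating them. By (b), its two branches have a common usable label, and we add the joining edge with that label. If they lie in one copy of $H$, use Lemma~\ref{lem:H} and (a). If they lie in one claw, the two remaining vertices of the claw are either adjacent or both ports, and (a) applies. \qed
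\end{proof}

\begin{cclaim}
$G$ is $3$-connected.
\end{cclaim}
\begin{proof}
The noncubic vertices induce three disjoint trees, one for each label; call them {\em tracks}. In a copy of $H$, they contain respectively $p$ with both patch vertices $u$, the pair $q,q'$, and the pair $r,r'$. Call each component of the subgraph induced by the cubic vertices a {\em connector}. Every connector is adjacent to all three tracks.

Each noncubic vertex $v$ reaches three distinct connectors by paths in its track that share only $v$. For a port of a claw, use its center and two neighboring parts. In a copy of $H$:
\begin{itemize}
\item the vertices $q$ and $r$ are adjacent to three connectors;
\item the vertices $q'$, $r'$ and each $u$ are adjacent to two, and reach $c$ through one more vertex;
\item the vertex $p$ is adjacent to $c$, and reaches both patches through their vertices $u$.
\end{itemize}

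Delete two vertices. Some track is untouched. Each remaining noncubic vertex has an untouched path and connector, so it is joined to that track. Each remaining cubic vertex reaches a remaining noncubic vertex, either directly or through its cubic neighbor. \qed
\end{proof}

So $G$ is a brick. We check that deleting any edge destroys $3$-connectivity. This is clear for an edge with a cubic end. The three edges arising from a tree edge form an edge cut. After deleting the edge $up$ of a patch, the other two vertices of its triple form a $2$-cut. After deleting $qq'$ the set $\{p,r\}$ is a $2$-cut, and after deleting $rr'$ the set $\{p,q\}$ is one. There are no other edges, so $G$ is a minimal brick. \qed
\end{proof}

\begin{remark}
Theorems~\ref{thm:main} and~\ref{thm:sharp} place the maximum of $m-4n_3$ over all minimal bricks between $-7$ and $-1$. We have not determined this additive constant.
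\end{remark}

\end{document}
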